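# Divergence lines of constant mean curvature graphs by Grönwall's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazet proved that if the normals of a sequence of graphs of constant mean curvature $H$ tend to a horizontal vector at one point, then they do so along a whole circular arc of curvature $2H$. We give a short, self-contained proof. Along such an arc, the difference between the normal of the graph and the normal of the arc satisfies a linear differential inequality, and one second-derivative test bounds its coefficient. The proof quotes no a priori estimate and uses no limit surfaces or subsequences. It also gives the optimal order of convergence.

## 1. Introduction

Let $\Omega$ be an open subset of $\mathbb R^2=\mathbb R^2\times\{0\}\subset\mathbb R^3$ and let $H\in\mathbb R$. We consider classical, hence smooth, solutions on $\Omega$ of

$$
\operatorname{div}\frac{Du}{W}=2H,\qquad W=\sqrt{1+|Du|^2}. \tag{1}
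$$

The upward unit normal of the graph is $N=(-Du,1)/W$. The following is the main theorem of [10].

**Theorem A (Mazet).** *Let $H>0$ and let $(u_n)$ be solutions of (1) on $\Omega$, with upward normals $N_n$. Let $P\in\Omega$ and let $\nu_0$ be a horizontal unit vector. Consider the circle through $P$ whose curvature vector at $P$ is $2H\nu_0$, and let $C$ be the component containing $P$ of its intersection with $\Omega$. Write $2H\nu(Q)$ for the curvature vector at $Q\in C$.*

*If $N_n(P)\to\nu_0$, then $N_n(Q)\to\nu(Q)$ for every $Q\in C$.*

### Previous proofs

Divergence along lines and circular arcs was found for monotone sequences by Jenkins and Serrin [6] when $H=0$, and by Spruck [17] when $H>0$. Mazet removed the monotonicity assumption in [9] and [10] respectively.

The proof in [10] uses curvature estimates to extract a limit of the translated graphs near $(P,u_n(P))$. The strong maximum principle shows that this limit is a vertical cylinder. This does not yet control $N_n(Q)$, because $u_n(Q)-u_n(P)$ may be unbounded. A flux argument gives convergence almost everywhere on a short arc, along a subsequence. Continuation, diagonal extraction and a second flux argument finish the proof. Divergence lines have since been developed in other ambient spaces [3, 5, 11].

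The simplest earlier argument that I know is that of Mazet, Rodríguez and Rosenberg [8, §4.2], written for minimal graphs over a Riemannian surface. It has five ingredients:

1. equicontinuity of the fields $Du_n/W_n$, which is a separate proposition;
2. the curvature estimate for stable surfaces [13, 14], which is quoted;
3. subsequential convergence of these fields, and smooth subsequential convergence of geodesic discs in the graphs;
4. the strong maximum principle on the limit surface;
5. an open-and-closed argument along the curve.

### What is new

We deduce Theorem A from an inequality for a single solution. An *$H$-arc* is a curve $c:[0,\ell]\to\Omega$ together with a horizontal unit vector field $\nu$ along it such that

$$
c'=\nu\times e_3,\qquad \nu'=-2Hc'. \tag{2}
$$

These are the Frenet equations of a suitably oriented unit-speed plane curve with curvature vector $2H\nu$. So $c$ is a circular arc, or a segment if $H=0$.

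**Theorem B.** *Let $H\in\mathbb R$ and let $u$ solve (1) on $\Omega$. Let $(c,\nu)$ be an $H$-arc at distance at least $\delta>0$ from $\mathbb R^2\setminus\Omega$. Then, for all $s,t\in[0,\ell]$,*

$$
|N(c(t))-\nu(t)|\le e^{750|t-s|/\delta}\,|N(c(s))-\nu(s)|.
$$

The proof consists of two lemmas.

Lemma 1 is a differential inequality along the arc, proved by a few lines of linear algebra. It replaces ingredients 3–5. Since it works over the fixed arc in the base plane, the heights $u_n(Q)-u_n(P)$ play no role. To my knowledge, Lemma 1 and Theorem B are new.

Lemma 2 is a universal Lipschitz bound for $N$ on the base plane. It replaces ingredients 1–2 and is proved in full from classical pointwise identities. Bounds of this kind go back to Schoen and Yau [15] for Jang's equation and to Solomon [16] for minimal foliations. The method is that of Cheng and Yau [2]. Lynch [7, §4] recently applied it on minimal surfaces to a linear combination of $|A|^2$ and $|\nabla\log\theta|^2$, where $\theta$ is a positive Jacobi field; see also [1, 4]. We use the same kind of combination. Our version allows any $H$, needs only the Cauchy–Schwarz inequality, and uses a polynomial cutoff.

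Thus the proof below is complete in about two pages, including the part that replaces the curvature estimate quoted by the earlier proofs.

## 2. Notation

Fix a solution $u$ of (1) with graph $\Sigma$, and identify functions on $\Omega$ with functions on $\Sigma$. Regard $N$ as a vector field on $\Omega\times\mathbb R$ that is independent of $x_3$. We write $D$ for the Euclidean derivative, and $\nabla$ and $\Delta$ for the covariant derivative and Laplacian of $\Sigma$. Norms of tensors are Hilbert–Schmidt norms.

The shape operator is $AX=-D_XN$, for $X$ tangent to $\Sigma$. It is symmetric, and by (1) its eigenvalues satisfy $k_1+k_2=2H$. Put

$$
\theta=\langle N,e_3\rangle=1/W>0,\qquad w=-\log\theta,\qquad T=e_3-\theta N.
$$

Thus $T$ is the tangential part of $e_3$. For tangent $X$ we have $D_X\theta=-\langle AX,T\rangle=-\langle X,AT\rangle$, so

$$
AT=-\nabla\theta=\theta\nabla w. \tag{3}
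$$

Since $0=D_{e_3}N=-AT+\theta D_NN$, it follows that $D_NN=\nabla w$. Computing in an orthonormal basis that contains $N$, we obtain

$$
|DN|^2=|A|^2+|\nabla w|^2. \tag{4}
$$

## 3. The differential inequality

**Lemma 1.** *Along any $H$-arc, the vector $V=N\circ c-\nu$ satisfies*

$$
|V'|\le 3\,|DN|\,|V|.
$$

*Proof.* Let $JX=N\times X$ be the rotation by a right angle in the tangent plane of $\Sigma$. Evaluating on the eigenvectors of $A$ shows that $AJ+JA=2HJ$.

Define $BX=D_XN+2HX$ for $X\in\mathbb R^3$. Since $N\times e_3=JT$, equation (3) gives

$$
B(N\times e_3)=-AJT+2HJT=JAT=\theta\,J\nabla w.
$$

By (2), $V'=Bc'$ and $c'=\nu\times e_3=N\times e_3-V\times e_3$. Hence

$$
V'=\theta\,J\nabla w-B(V\times e_3).
$$

Because $\nu$ is horizontal, $\theta=\langle V,e_3\rangle\le|V|$. Therefore

$$
|V'|\le\big(|\nabla w|+2|H|+|DN|\big)\,|V|.
$$

Finally, $|\nabla w|+2|H|\le|\nabla w|+\sqrt2\,|A|\le\sqrt3\,|DN|$ by (4). ∎

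## 4. The Lipschitz bound

Let $K=k_1k_2$ be the Gauss curvature and $x=(x_1,x_2,x_3)$ the position vector. We use the following classical identities, valid on any surface of constant mean curvature $H$ in $\mathbb R^3$:

$$
\Delta x=2HN,\qquad \Delta N=-|A|^2N, \tag{5}
$$

$$
\tfrac12\Delta|A|^2=|\nabla A|^2+K(k_1-k_2)^2, \tag{6}
$$

$$
\tfrac12\Delta|\nabla f|^2=|\nabla^2f|^2+\langle\nabla f,\nabla\Delta f\rangle+K|\nabla f|^2. \tag{7}
$$

Here (6) is Simons' identity in the form given in [12], and (7) is Bochner's formula for a smooth function $f$.

**Lemma 2.** *If $\Omega$ contains the closed disc of radius $R$ centred at $p$, then $|DN(p)|\le 250/R$.*

*Proof.* Put

$$
a=|A|^2,\qquad b=|\nabla w|^2,\qquad G=2a+5b,\qquad Lf=\Delta f-2\langle\nabla w,\nabla f\rangle.
$$

*Step 1: $LG\ge G^2/85$.* By (5), $\Delta\theta=-a\theta$, so $\Delta w=a+b$. We also have

$$
K\ge-a/2,\qquad (k_1-k_2)^2\le2a,\qquad 2|\nabla^2w|^2\ge(\Delta w)^2.
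$$

Hence (6) and (7) give

$$
\begin{aligned}
La&\ge 2|\nabla A|^2-2a^2-2\langle\nabla w,\nabla a\rangle,\\
Lb&\ge (a+b)^2-ab+2\langle\nabla w,\nabla a\rangle.
\end{aligned}
$$

Therefore

$$
LG\ge 4|\nabla A|^2+6\langle\nabla w,\nabla a\rangle+a^2+5ab+5b^2.
$$

Since $|\nabla a|\le2\sqrt a\,|\nabla A|$, the sum of the first two terms is at least

$$
4|\nabla A|^2-12\sqrt{ab}\,|\nabla A|\ge-9ab.
$$

Consequently

$$
LG\ge a^2-4ab+5b^2=\frac{G^2+(9a-20b)^2}{85}\ge\frac{G^2}{85}. \tag{8}
$$

*Step 2: the second-derivative test.* The claim is invariant under translations and dilations of $\mathbb R^3$, so assume $p=0$ and $R=1$. Integrating (1) over the unit disc gives $2\pi|H|\le2\pi$, that is, $|H|\le1$.

Let $\eta=1-x_1^2-x_2^2$. On the compact part of $\Sigma$ over the closed unit disc, we have $0\le\eta\le1$ and $|\nabla\eta|\le2$. By (5),

$$
-\Delta\eta=2|\nabla x_1|^2+2|\nabla x_2|^2+4H\langle(x_1,x_2,0),N\rangle\le8.
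$$

Let $m$ be the maximum of $\eta\sqrt G$ on this set. If $m=0$, then $DN(0)=0$ by (4). Otherwise the maximum is attained at an interior point, where $\nabla\log(\eta^2G)=0$ and $\Delta\log(\eta^2G)\le0$. At that point,

$$
\frac{\nabla G}{G}=-\frac{2\nabla\eta}{\eta},\qquad
\frac{\Delta G}{G}\le\frac{6|\nabla\eta|^2}{\eta^2}-\frac{2\Delta\eta}{\eta}.
$$

Using (8) and $|\nabla w|\le\frac12\sqrt G$, we obtain

$$
\frac{m^2}{85}\le\eta^2\,\frac{LG}{G}
\le 6|\nabla\eta|^2-2\eta\Delta\eta+4\eta\langle\nabla w,\nabla\eta\rangle
\le 40+4m.
$$

Thus $m(m-340)\le3400$, which forces $m\le350$. By (4), $2|DN(0)|^2\le G(0)\le350^2$, so $|DN(0)|\le250$. ∎

## 5. Proofs of the theorems

*Proof of Theorem B.* Lemma 2, applied with $R\uparrow\delta$, gives $|DN|\le250/\delta$ along $c$. The vector $V=N\circ c-\nu$ never vanishes, since its third component is $\theta>0$. By Lemma 1,

$$
\big|(\log|V|)'\big|\le750/\delta.
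$$

Integrate between $s$ and $t$. ∎

*Proof of Theorem A.* Let $Q\in C$, and join $P$ to $Q$ by a compact subarc of $C$, of length $\ell$. With the appropriate orientation it is an $H$-arc. It lies at distance at least some $\delta>0$ from $\mathbb R^2\setminus\Omega$. Neither $\ell$ nor $\delta$ depends on $n$, so Theorem B gives

$$
|N_n(Q)-\nu(Q)|\le e^{750\ell/\delta}\,|N_n(P)-\nu_0|\longrightarrow0. \qquad ∎
$$

**Remarks.**

1. The convergence is uniform on compact subarcs of $C$. The same proof covers $H=0$, where $C$ is part of a straight line.

2. Theorem B is symmetric in $s$ and $t$. The errors $|N_n(Q)-\nu(Q)|$ and $|N_n(P)-\nu_0|$ are therefore comparable, with constants independent of $n$. So the order of convergence obtained cannot be improved.
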